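\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\drackn}{\textsc{drackn}}

\title{Covers of the Complete Graph from Equiangular Lines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a set of equiangular lines attains the relative bound, and that
the phases of its inner products are $r$-th roots of unity for a prime $r$. A
theorem of Coutinho, Godsil, Shirazi and Zhan then provides a distance-regular
antipodal $r$-fold cover of a complete graph. We prove this theorem without
characters, eigenvalues or the theory of covers. The only result we quote is
the irreducibility of $1+x+\dots+x^{r-1}$. The proof also supplies a
rationality statement that the original argument uses without verifying.
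\end{abstract}

\section{Introduction}

We revisit the passage from complex equiangular lines to distance-regular
covers of the complete graph. For real lines this is the classical
correspondence with regular two-graphs (see Godsil and Royle
\cite[Chapter 11]{GR}). Coutinho, Godsil, Shirazi and Zhan
\cite[Theorem 5.1]{CGSZ} extended it to lines whose Seidel matrix $S$ has
$r$-th roots of unity off the diagonal, for any prime $r$.

Their proof is spectral. Characters split the adjacency matrix of the cover
into blocks, and the non-trivial blocks are the algebraic conjugates of $S$.
These are claimed to share the minimal polynomial $x^2-\delta x-(n-1)$ of $S$,
after which two results of Godsil and Hensel \cite{GH} give connectivity and
distance-regularity. The claim amounts to saying that $\delta$ is rational,
and this is not checked there. What is immediate is that $\delta$ is a real
sum of $r$-th roots of unity with rational square. That alone is not enough,
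since
\[
1+2\mathrm{e}^{2\pi\mathrm{i}/5}+2\mathrm{e}^{-2\pi\mathrm{i}/5}=\sqrt5 .
\]

Iverson and Mixon \cite[Section 6.1]{IM} recover the conclusion from their
theory of roux, with the rationality of the minimal polynomial as a
hypothesis. The work closest to ours is by Godsil, Levit and Silina
\cite[Lemma 6.1 and Theorem 6.2]{GLS}, who obtain distance-regularity by
counting how often each root of unity occurs in a sum equal to $\delta$. Their
theorem assumes that the cover has only two new eigenvalues, which is the
claim above. Their lemma infers that $\delta$ equals its conjugates from the
fact that it is real, and so meets the same difficulty. The count itself
appears for $r=3$ in Bodmann, Paulsen and Tomforde \cite{BPT}. See also
Bodmann and Elwood \cite{BE} for necessary conditions at other primes, and
Fickus et al.\ \cite[Theorem 10]{FIJM} for a similar count on conference
matrices.

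We borrow this count, but apply it directly to the vectors spanning the lines.
Each edge of the cover determines $n-2$ roots of unity with sum $\delta$. Our
contribution is to observe that their product supplies the missing
information. The sum and the product together determine how often each root
occurs, and these multiplicities are numbers of common neighbours. No
decomposition of the adjacency matrix is needed, and no spectrum is computed.

\section{Background on lines and roots of unity}

Let $x_1,\dots,x_n$ be unit vectors spanning $n\ge2$ distinct lines in
$\mathbb{C}^d$. The lines are \textit{equiangular} with \textit{angle}
$\alpha$ if $|x_i^*x_j|=\alpha$ whenever $i\ne j$. Since the lines are
distinct, $\alpha<1$. They \textit{meet the relative bound} if
\begin{equation}\label{eq:relative}
\alpha^2=\frac{n-d}{(n-1)d}.
\end{equation}
The two lemmas of this section are standard.

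\begin{lemma}\label{lem:tight}
If the lines meet the relative bound, then $\sum_i x_ix_i^*=(n/d)I$.
\end{lemma}

\begin{proof}
The Hermitian matrix $M=\sum_i x_ix_i^*-(n/d)I$ is zero, because
$\operatorname{tr}(M^2)=n+n(n-1)\alpha^2-n^2/d=0$.
\end{proof}

For a prime $r$, let $\zeta=\mathrm{e}^{2\pi\mathrm{i}/r}$ and let $C_r$ be
the group generated by $\zeta$. We use Gauss's theorem that
\[
\Phi(x)=1+x+\dots+x^{r-1}=(x-\zeta)\cdots(x-\zeta^{r-1})
\]
is irreducible over $\mathbb{Q}$. Thus $\Phi$ divides every rational
polynomial that vanishes at $\zeta$.

\begin{lemma}\label{lem:roots}
If $b_0,\dots,b_{r-1}$ are integers and $\sum_a b_a\zeta^a=0$, then the $b_a$
are all equal. In particular, the number of terms in a vanishing sum of
elements of $C_r$ is divisible by $r$.
\end{lemma}

\begin{proof}
The polynomial $\sum_a b_ax^a$ is divisible by $\Phi$ and has degree at most
$r-1$, so it is a constant multiple of $\Phi$.
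\end{proof}

\section{Background on covers}

A graph is an \textit{$r$-fold cover of $K_n$} if its vertices are divided
into $n$ independent sets of size $r$, the \textit{fibres}, and the edges
between any two fibres form a perfect matching. It is an
$(n,r,c)$-\drackn\ if, in addition, it is distance-regular of diameter three,
its antipodal classes are the fibres, and vertices at distance two have $c$
common neighbours.

Label all fibres by the same $r$ symbols, so that the matchings along some
spanning tree of $K_n$ become identity permutations. The cover is
\textit{cyclic} if the matchings then generate a cyclic group acting regularly
on the symbols.

\begin{lemma}[Godsil and Hensel {\cite[Lemma 3.1]{GH}}]\label{lem:cover}
Let $X$ be an $r$-fold cover of $K_n$, with $n,r\ge2$. If any two non-adjacent
vertices in different fibres have exactly $c>0$ common neighbours, then $X$ is
an $(n,r,c)$-\drackn.
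\end{lemma}

\begin{proof}
Fix a vertex $u$, and let $F$ be the rest of its fibre. Each vertex of another
fibre is adjacent either to $u$ or to exactly one vertex of $F$, and in the
second case it is at distance two from $u$. So $F$ is the set of vertices at
distance three. A neighbour of $u$ shares $c$ neighbours with each vertex of
$F$, and hence has $(r-1)c$ neighbours at distance two from $u$. This gives
the intersection array $\{n-1,(r-1)c,1;\,1,c,n-1\}$.
\end{proof}

\section{Covers from lines}

For real lines, the vertices of the double cover are the vectors $\pm x_i$,
and the edges join those with inner product $\alpha$. We use the same
description, with $C_r$ in place of $\{\pm1\}$.

\begin{theorem}[{\cite[Theorem 5.1]{CGSZ}}]\label{thm:main}
Let $r$ be a prime. Let $x_1,\dots,x_n$ be unit vectors with Gram matrix $G$,
spanning equiangular lines in $\mathbb{C}^d$ with angle $\alpha>0$. Assume
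that
\begin{enumerate}[(i)]
\item the lines meet the relative bound, and
\item the off-diagonal entries of $S=(G-I)/\alpha$ lie in $C_r$.
\end{enumerate}
Then a cyclic $(n,r,c)$-\drackn\ exists, with
\[
c=\frac1r\left(n-2+\frac{2d-n}{\alpha d}\right).
\]
\end{theorem}

\begin{proof}
Put $\delta=(n-2d)/(\alpha d)$, so that $rc=n-2-\delta$. By
\eqref{eq:relative}, the number $\delta^2$ is rational, and
$\delta=(n-1)\alpha-1/\alpha<n-2$. In particular, $c>0$.

Let $X$ be the graph on the vectors $gx_i$, for $g\in C_r$ and $1\le i\le n$,
in which
\[
u\sim v \iff u^*v=\alpha .
\]
By (ii), this is an $r$-fold cover of $K_n$ with one fibre on each line.

Given adjacent vertices $u$ and $v$, let $W$ be the set of the $n-2$
neighbours of $u$ other than $v$. We consider the roots of unity
$w^*v/\alpha$, for $w\in W$. Let $m_a$ be the number of them equal to
$\zeta^a$, with indices taken modulo $r$, and put
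\[
f(x)=m_0+m_1x+\dots+m_{r-1}x^{r-1}.
\]
Then $m_a$ is the number of common neighbours of $u$ and $\zeta^{-a}v$. Our
aim is to show that $m_a=c$ for $a\ne0$.

\medskip\noindent\textit{The sum.}
The set $\{u,v\}\cup W$ contains one unit vector from each line, so
Lemma~\ref{lem:tight} gives
\[
\frac nd\,\alpha
=u^*\Bigl(uu^*+vv^*+\sum_{w\in W}ww^*\Bigr)v
=2\alpha+\alpha^2f(\zeta).
\]
Hence $f(\zeta)=\delta$.

\medskip\noindent\textit{The product.}
We show that if $r$ is odd, then $r$ divides $n$. Since $f(\zeta)$ is real,
$\sum_a(m_a-m_{-a})\zeta^a=0$. The coefficient at $a=0$ is zero, so
$m_a=m_{-a}$ for all $a$ by Lemma~\ref{lem:roots}. As $r$ is odd, the roots
$w^*v/\alpha$ other than $1$ fall into inverse pairs, and so the product of
all these roots is $1$.

Let $p(z)=\prod_{i=1}^n x_i^*z$, which is non-zero at every vertex. The ratio
$p(v)/p(u)$ does not change when the $x_i$ are rescaled, so
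\[
\frac{p(v)}{p(u)}
=\frac{u^*v}{u^*u}\cdot\frac{v^*v}{v^*u}\cdot\prod_{w\in W}\frac{w^*v}{w^*u}
=\prod_{w\in W}\frac{w^*v}{\alpha}=1 .
\]
Thus $p$ takes equal values at the ends of every edge. Since $\delta<n-2$,
some $w\in W$ has $g=w^*v/\alpha\ne1$. Then $w\sim u\sim v\sim gw$, whence
$p(w)=p(gw)=g^np(w)$. Therefore $r$ divides $n$.

\medskip\noindent\textit{The multiplicities.}
We claim that $f(\zeta^s)=\delta$ for $s=1,\dots,r-1$. For $r=2$ this is
already proved, so let $r$ be odd. The rational polynomial $f(x)^2-\delta^2$
vanishes at $\zeta$, so it is divisible by $\Phi$, and $f(\zeta^s)=\pm\delta$.
If $f(\zeta^s)=-\delta$, then $f(\zeta)+f(\zeta^s)$ is a vanishing sum of
$2(n-2)$ elements of $C_r$, and $r$ divides $2(n-2)$ by
Lemma~\ref{lem:roots}. This is impossible for an odd prime dividing $n$, and
the claim follows.

So $f(x)-\delta$ has degree at most $r-1$ and vanishes at all roots of $\Phi$.
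It is therefore a constant multiple of $\Phi$, and $f(1)=n-2$ gives
\[
f(x)=\delta+c\,(1+x+\dots+x^{r-1}).
\]
Hence $m_a=c$ for $a\ne0$. Any two non-adjacent vertices in different fibres
can be written as $u$ and $\zeta^{-a}v$ with $u\sim v$ and $a\ne0$, so $X$ is
an $(n,r,c)$-\drackn\ by Lemma~\ref{lem:cover}.

Finally, give the label $g$ to the vertex $gy$, where $y$ is $x_1$ or a
neighbour of $x_1$. Each matching is then multiplication by an element of
$C_r$, and those at the first fibre are the identity. As $X$ is connected,
they generate a non-trivial subgroup, which must be $C_r$. So $X$ is cyclic.
\end{proof}

\section{Final comments}

For odd $r$, the proof shows that $r$ divides $n$ and that $\delta=n-2-rc$ is
an integer congruent to $-2$ modulo $r$. When $r=3$, both facts are in
\cite[Section 3]{BPT}. Godsil and Hensel \cite[Theorem 9.2]{GH} proved that
$r$ divides $n$ for every cyclic \drackn\ with $r>2$, and our product step is
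a version of their result. The difference is that we obtain the divisibility
before the cover is known to be distance-regular, so it can be used to prove
that it is.

The hypothesis that $r$ is prime cannot simply be dropped. If $C$ is a
skew-symmetric conference matrix of order four, then $I+\mathrm{i}C/\sqrt3$ is
the Gram matrix of four equiangular lines in $\mathbb{C}^2$ (see
\cite[Section 1.2]{IM}). These satisfy (i) and (ii) with $r=4$, but the
formula in Theorem~\ref{thm:main} gives $c=1/2$.

\end{document}
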